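\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\mtb}{\overline{\operatorname{tb}}}

\begin{document}

\title{Functorial maps and virtual presentations\\ of classical links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study presentations of a classical link by virtual braids, virtual Legendrian fronts and virtual rectangular diagrams. Using functorial maps given by coverings of surfaces, we prove that the braid index, the arc index, the maximal Thurston--Bennequin number and the width of a classical link do not change when virtual crossings are allowed. We also determine all possible numbers of strands and exponent sums of virtual braids with a given classical closure.
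\end{abstract}

\section*{Introduction}

Virtual links, introduced by L.\,H.~Kauffman~\cite{Kau}, are given by diagrams with crossings of two kinds, classical and virtual. Classical links that are equivalent as virtual links are isotopic~\cite{GPV,Kup}. A classical link nevertheless has many new diagrams in the virtual theory. Every invariant defined as an extremum over diagrams therefore has two definitions, and one must ask whether they agree.

A useful tool for such questions is a functorial map, which divides the crossings into even and odd ones and makes the odd ones virtual~\cite{M1}. I.\,M.~Nikonov~\cite{N} showed that on a fixed surface these maps correspond to subgroups of the fundamental group and act by lifting the diagram to a covering. In this way he obtained a projection from virtual knots to classical knots. V.\,O.~Manturov~\cite{M2} proved that a virtual diagram of a classical knot can be turned into a classical diagram of the same knot by making some crossings virtual. Hence the two definitions of the crossing number agree and, as V.\,V.~Chernov observed, so do those of the bridge number. H.\,U.~Boden and W.~Rushworth~\cite{BR} proved the corresponding results for links, together with one for the ascending number.

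These three invariants are read off from the Gauss diagram. The braid index and the arc index are different, because they depend on the position of the diagram in the plane, and this position is lost when the virtual crossings are removed. Every virtual link is a closed virtual braid~\cite{Kam,KL}, so one can ask whether a classical link may be the closure of a virtual braid with fewer strands than any classical one. The same question arises for rectangular diagrams and Legendrian fronts. We have found no answer to these questions in the literature, and we answer all three in the negative.

The first section of the paper contains the definitions and the classical results that we use. It ends with a version of the theorem of Manturov and Boden--Rushworth. We prove it by Nikonov's method of coverings, because we also need to control the writhe.

The second section contains the results. We begin with braids, where a short count of Seifert circles reduces the problem to Yamada's theorem. It follows that the generalized Jones conjecture holds for virtual braids with classical closure. The main construction comes next. It turns a front drawn on a sphere, with respect to an arbitrary function, into an ordinary front with the same Thurston--Bennequin number. We deduce the statements on the arc index and the width, and lower bounds for arbitrary virtual knots. Finally, we show that the result on braids fails for welded knots.

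\section{Presentations of links and functorial maps}

\subsection{Links and diagrams}

All links and surfaces are oriented. A \emph{virtual link} is a class of virtual diagrams modulo Reidemeister moves and detour moves. Two virtual diagrams with the same Gauss diagram differ by detour moves. The \emph{writhe} $w(D)$ of a diagram $D$ is the sum of the signs of its classical crossings.

\begin{definition}
A \emph{subdiagram} of a virtual diagram is obtained by declaring some of its classical crossings virtual. The underlying plane curve is not changed.
\end{definition}

\begin{definition}
A diagram without virtual crossings on a closed surface, possibly disconnected, \emph{realizes} a virtual diagram $D$ if it has the same Gauss diagram as $D$. We call $D$ \emph{spherical} if it can be realized on $S^2$.
\end{definition}

\begin{rema}\label{rem:band}
Every virtual diagram $D$ has a realization~\cite{KK}. A regular neighbourhood of the realization is the band surface of $D$, made of a cross for each classical crossing and a band for each arc between them. It has an orientation-preserving immersion in the plane that takes the realization to $D$.
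\end{rema}

Virtual links can also be defined as diagrams on closed surfaces modulo isotopies, Reidemeister moves, orientation-preserving diffeomorphisms and surgeries along curves disjoint from the diagram~\cite{KK,CKS}. Components of the surface that do not meet the diagram are discarded. The \emph{genus} of a disconnected surface is the sum of the genera of its components. We use Kuperberg's theorem in the following form.

\begin{theorem}[\cite{Kup}]\label{th:kup}
Let $D$ be a diagram of a virtual link $L$ on a surface $\Sigma$ whose genus is not minimal for $L$. Then isotopies and Reidemeister moves on $\Sigma$ take $D$ to a diagram disjoint from some non-contractible simple closed curve. The minimal genus representative of a virtual knot is unique up to these moves and orientation-preserving diffeomorphisms. Virtually equivalent classical diagrams define isotopic links.
\end{theorem}

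Kuperberg also allows surgeries along contractible curves. These only split off sublinks lying in balls, which can be moved out of the way.

\subsection{Braids, fronts and rectangular diagrams}

\begin{definition}
A \emph{closed virtual braid} is a virtual diagram in $\R^2\setminus\{0\}$ along which the polar angle strictly increases. Its \emph{number of strands} is its total winding number about the origin, and its \emph{exponent sum} is its writhe. The least number of strands of a closed virtual braid representing $L$ is the \emph{virtual braid index} $b_v(L)$.
\end{definition}

\begin{definition}
A \emph{virtual rectangular diagram of size $n$} is a virtual diagram formed by $n$ vertical and $n$ horizontal segments, no two on the same line, in which the vertical segment passes over the horizontal one at every classical crossing. The least size of such a diagram of $L$ is the \emph{virtual arc index} $\alpha_v(L)$.
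\end{definition}

Every virtual link has a rectangular diagram: rotate each classical crossing until its upper branch is vertical, and approximate the rest by broken lines. Without virtual crossings, the two definitions give the usual braid index $b(L)$ and arc index $\alpha(L)$ of a classical link~\cite{Cro}.

We need fronts both in the plane and on surfaces, so we define them without cusps.

\begin{definition}\label{def:front}
Let $D$ be a virtual diagram or a diagram on a surface, and let $f$ be a smooth function without critical points, defined near $D$. The pair $(D,f)$ is a \emph{front} if the following conditions hold.
\begin{enumerate}
\item The restriction of $f$ to the circles parametrizing $D$ is a Morse function. Its critical points, called \emph{turning points}, do not lie at classical crossings.
\item At each classical crossing consider the two half-edges that arrive from smaller values of $f$. For an observer facing the direction in which $f$ increases, the left one belongs to the upper branch.
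\end{enumerate}
The \emph{Thurston--Bennequin number} of a front with $t$ turning points is
$$
\tb(D,f)=w(D)-t/2 .
$$
A \emph{virtual front} is a front in the $(x,z)$-plane with $f=x$.
\end{definition}

\begin{rema}\label{rem:sign}
In a virtual front, condition 2 says that the branch of smaller slope passes over. In any front, a crossing is positive if $f$ increases along both of its oriented branches or decreases along both, and negative otherwise.

Suppose that a virtual front has no virtual crossings. Replacing its turning points by cusps gives the front projection of a Legendrian link in the standard contact $\R^3$, and $\tb$ is the usual Thurston--Bennequin number of that link~\cite{Et}. We call such fronts \emph{classical}. The maximum of $\tb$ over the classical fronts of $L$ is denoted by $\mtb(L)$.
\end{rema}

\begin{example}\label{ex:grid}
Let $G$ be a virtual rectangular diagram of size $n$ in the $(u,v)$-plane, with its corners rounded. Let $G^*$ be obtained by switching all its classical crossings. Then $(G,v-u)$ and $(G^*,u+v)$ are fronts, and a rotation of the plane makes each of them a virtual front. The turning points of the first are the north-west and south-east corners, and those of the second are the remaining corners. There are $2n$ corners in all and $w(G^*)=-w(G)$, so
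\begin{equation}\label{eq:grid}
\tb(G,v-u)+\tb(G^*,u+v)=-n .
\end{equation}
\end{example}

A subdiagram of a closed virtual braid, a virtual front or a virtual rectangular diagram is a diagram of the same kind. It has the same number of strands, the same turning points or the same size, respectively.

We shall use two classical results. We write $L^*$ for the mirror image of $L$.

\begin{theorem}[\cite{Y}, see also \cite{V}]\label{th:yamada}
A classical diagram with $s$ Seifert circles and writhe $w$ represents the closure of a braid with $s$ strands and exponent sum $w$.
\end{theorem}

\begin{theorem}[\cite{DP}; for part 1 see also \cite{LM}]\label{th:dp}
Let $L$ be a classical link.
\begin{enumerate}
\item All braids with $b(L)$ strands and closure $L$ have the same exponent sum $e(L)$. A braid with $n$ strands, exponent sum $e$ and closure $L$ satisfies $|e-e(L)|\le n-b(L)$.
\item A classical rectangular diagram of $L$ of minimal size maximizes the Thurston--Bennequin numbers of both associated Legendrian links. Thus $\alpha(L)=-\mtb(L)-\mtb(L^*)$.
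\end{enumerate}
\end{theorem}

\subsection{Functorial maps given by coverings}

Let $p\colon\widetilde\Sigma\to\Sigma$ be a covering, with $\widetilde\Sigma$ not necessarily connected. Regard a diagram $D$ on $\Sigma$ as a map of a union of circles, and suppose that this map has a lift $\widetilde D$.

\begin{definition}
A crossing of $D$ is \emph{even} if its two preimages on the circles lift to the same point of $\widetilde\Sigma$, and \emph{odd} otherwise.
\end{definition}

With the orientation and the crossing information taken from $\Sigma$, the lift $\widetilde D$ is a diagram on $\widetilde\Sigma$. Its Gauss diagram is that of $D$ with the odd chords erased. For knots, this is the description of a weak parity and its functorial map given in~\cite{N}.

\begin{prop}\label{pr:lift}
Let $D_0,\dots,D_m$ be diagrams on $\Sigma$, each obtained from the previous one by an isotopy or a Reidemeister move. A lift of one of them determines lifts $\widetilde D_i$ of all of them, and these lifts are related by isotopies and Reidemeister moves. The difference $w(D_i)-w(\widetilde D_i)$ does not depend on $i$.
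\end{prop}

\begin{proof}
The sequence is a homotopy of the parametrizing map, so it lifts. A Reidemeister move takes place in a disc and involves one, two or three arcs. Each arc lifts to a single sheet over the disc, and a crossing is even exactly when its arcs lift to the same sheet. If all the arcs lift to the same sheet, the lifted diagram undergoes the same move. Otherwise it changes by an isotopy.

The difference $w(D_i)-w(\widetilde D_i)$ is the sum of the signs of the odd crossings. The crossing of a first move is even. The two crossings of a second move have the same parity and opposite signs. A third move preserves the sign and the parity of each of its crossings, and crossings not involved in a move are unaffected. So the sum is constant.
\end{proof}

Apart from the assertion about the writhe, the next statement is due to Manturov~\cite{M2} for knots and to Boden and Rushworth~\cite{BR} for links.

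\begin{prop}\label{pr:sub}
Every virtual diagram $D$ of a virtual link $L$ has a subdiagram $D'$ that represents $L$, satisfies $w(D')=w(D)$, and is realized on a surface of minimal genus for $L$. If $L$ is classical, then $D'$ is spherical.
\end{prop}

\begin{proof}
Realize $D$ on a surface $\Sigma$ and denote the realization by $D$ as well. Suppose that the genus of $\Sigma$ is not minimal. By Theorem~\ref{th:kup}, moves on $\Sigma$ take $D$ to a diagram $D_1$ disjoint from a non-contractible simple closed curve $c$.

Let $F_j$ be the components of $\Sigma\setminus c$. Since $c$ is non-contractible, each $\pi_1(F_j)$ injects into the fundamental group of the component of $\Sigma$ containing $F_j$. Let $\widetilde\Sigma_j$ be the covering of that component corresponding to this subgroup. The surface $F_j$ lifts to $\widetilde\Sigma_j$, and $\widetilde\Sigma_j$ is obtained from the lift by attaching a collar to each end. Put $\widetilde\Sigma=\bigsqcup_j\widetilde\Sigma_j$. Adding a point to each end of $\widetilde\Sigma$ gives a closed surface $\Sigma'$, which is the result of surgery on $\Sigma$ along $c$.

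The diagram $D_1$ lies in $\bigcup_j F_j$, so it has a lift $\widetilde D_1$ for which all its crossings are even. By Proposition~\ref{pr:lift} we obtain a lift $\widetilde D$ of $D$ that is equivalent to $\widetilde D_1$ on $\Sigma'$, and
$$
w(D)-w(\widetilde D)=w(D_1)-w(\widetilde D_1)=0 .
$$
Thus $\widetilde D$ represents $L$ and realizes a subdiagram of $D$ with the same writhe.

Now repeat the construction on $\Sigma'$. Each step decreases the sum of the numbers $2g-1$ over the components of genus $g>0$, so the process ends on a surface of minimal genus. If $L$ is classical, this surface is a union of spheres, and the parts of the diagram can be placed in disjoint discs of one sphere.
\end{proof}

\section{Virtual presentations of classical links}

Throughout this section $L$ is a classical link.

\begin{theorem}\label{th:braid}
If $L$ is represented by a closed virtual braid with $n$ strands and exponent sum $e$, then $L$ is the closure of a classical braid with at most $n$ strands and the same exponent sum.
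\end{theorem}

\begin{proof}
By Proposition~\ref{pr:sub}, the given diagram has a spherical subdiagram $D'$ that represents $L$ and has writhe $e$. It is again a closed virtual braid with $n$ strands.

Smooth all classical crossings of $D'$ according to the orientation, and pass straight through the virtual ones. We obtain $s$ closed curves along which the polar angle increases. Their winding numbers are positive and add up to $n$, so $s\le n$.

The number $s$ is determined by the Gauss diagram. It is therefore the number of Seifert circles of the realization of $D'$ on $S^2$. This realization is a classical diagram of $L$ by Theorem~\ref{th:kup}, and it has writhe $e$. It remains to apply Theorem~\ref{th:yamada}.
\end{proof}

\begin{corollary}\label{cor:braid}
We have $b_v(L)=b(L)$. More precisely, $L$ is represented by a closed virtual braid with $n$ strands and exponent sum $e$ if and only if
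$$
|e-e(L)|\le n-b(L).
$$
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{th:braid} and part 1 of Theorem~\ref{th:dp}. For sufficiency, start with a classical braid with $b(L)$ strands and perform $|e-e(L)|$ stabilizations of the appropriate sign. Add the remaining strands by virtual stabilizations, which do not change the Gauss diagram.
\end{proof}

We turn to fronts.

\begin{theorem}\label{th:front}
For every virtual front representing $L$ there is a classical front representing $L$ with the same Thurston--Bennequin number. In particular, the maximum of $\tb$ over the virtual fronts of $L$ is $\mtb(L)$.
\end{theorem}

Proposition~\ref{pr:sub} places the diagram on a sphere, but the coordinate $x$ survives only as a function near the diagram. An extension of this function to the sphere may have many critical points. The following lemma deals with this difficulty.

\begin{lemma}\label{lem:key}
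Let $(D,f)$ be a front on $S^2$. Then there is a classical front in the plane with the same link type and the same Thurston--Bennequin number.
\end{lemma}

\begin{proof}
Extend $f$ from a smaller neighbourhood of $D$ to the whole sphere. After a small perturbation, $f$ is a Morse function with distinct critical values, and no crossing or turning point of $D$ lies on a critical level. The pair $(D,f)$ is still a front with the same $\tb$, and the critical points of $f$ lie off $D$.

Collapse each component of each level set of $f$ to a point. The quotient is the Reeb graph $\mathcal T$ of $f$. It is a tree, because every regular level circle separates $S^2$. Its vertices of degree one are the extrema of $f$, and its vertices of degree three are the saddles. An edge $e$ of $\mathcal T$ corresponds to an open annulus $A_e$ foliated by level circles.

For each edge $e$ choose an arc $\gamma_e$ that joins the two critical points at the ends of $e$, has its interior in $A_e$, and is transverse to the level circles. It meets each level circle of $A_e$ once. By general position we may assume that $\gamma_e$ is transverse to $D$, and that the level circles through the points of $\gamma_e\cap D$ contain no crossings or turning points.

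We need two auxiliary statements.

\begin{lemma}\label{lem:clear}
There is a front $(D_1,f)$ on $S^2$ with the same link type and the same $\tb$ as $(D,f)$ that is disjoint from all the arcs $\gamma_e$.
\end{lemma}

\begin{proof}
We remove the intersection points one at a time. Let $q\in\gamma_e\cap D$, and let $C$ be the level circle through $q$. Choose positively oriented coordinates $(x,z)\in[-\varepsilon,\varepsilon]\times\R/\Z$ on a thin annulus around $C$, such that $x=f-f(q)$ and $\gamma_e$ is the line $z=0$.

In this annulus $D$ consists of disjoint arcs on which $x$ is monotone. One of them, $a$, crosses $\gamma_e$ at $q$. We may choose the coordinates so that the others are horizontal, with heights in an interval $(\delta,1-\delta)$, and so that $a$ stays within distance $\delta/2$ of the line $z=0$.

Suppose first that $z$ increases along $a$ as $x$ increases. We may take the ends of $a$ to be $(-\varepsilon,1-\delta/2)$ and $(\varepsilon,\delta/2)$. Replace $a$ by the Z-shaped broken line $a'$ in the strip $0<z<1$ with successive vertices
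$$
\Bigl(-\varepsilon,\,1-\frac\delta2\Bigr),\quad
\Bigl(\frac\varepsilon2,\,1-\frac\delta2\Bigr),\quad
\Bigl(-\frac\varepsilon2,\,\frac\delta2\Bigr),\quad
\Bigl(\varepsilon,\,\frac\delta2\Bigr),
$$
and round its corners. The middle segment of $a'$ crosses each horizontal arc once, and we let it pass under all of them. Its slope is positive, so the new diagram is a front. The arc $a'$ is embedded and misses $\gamma_e$.

The link type has not changed. Indeed, $a$ has no crossings and $a'$ has only undercrossings. In $S^2\times[0,1]$ we can push $a$ below the rest of the link and move it there to the position of $a'$, since $S^2$ is simply connected.

It remains to compare the Thurston--Bennequin numbers. The circle $C$ bounds a disc, so the oriented diagram crosses it equally often in both directions. If $a$ is directed to the right, then among the horizontal arcs those directed to the left outnumber those directed to the right by one. The middle segment of $a'$ is directed to the left. By Remark~\ref{rem:sign}, the signs of the new crossings add up to $+1$. If $a$ is directed to the left, all the directions are reversed and the sum is again $+1$. So the writhe has increased by one. The number of turning points has increased by two, and $\tb$ is unchanged.

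If $z$ decreases along $a$, reflect the broken line in the line $z=1/2$. Its middle segment then has negative slope, and we let it pass over the horizontal arcs. The rest of the argument is the same.
\end{proof}

\begin{lemma}\label{lem:assemble}
There is a classical front in the plane with the same Gauss diagram and the same number of turning points as $(D_1,f)$.
\end{lemma}

\begin{proof}
Cut each annulus $A_e$ along $\gamma_e$. We obtain a rectangle with positively oriented coordinates $(x,z)$, where $x=f$. The part of $D_1$ in this rectangle is a plane tangle $T_e$. It satisfies the conditions of Definition~\ref{def:front} for the function $x$, and its endpoints lie on the vertical sides. A side corresponding to an extremum of $f$ carries no endpoints.

Three edges meet at a saddle. One of them, $e_0$, lies on one side of the critical value, and the other two, $e_1$ and $e_2$, lie on the other side. The component of the critical level through the saddle is a figure eight, whose loops bound $A_{e_1}$ and $A_{e_2}$. All three cutting arcs end at the saddle. Therefore the corresponding side of the rectangle of $e_0$ runs along one loop and then along the other. With a suitable numbering, the endpoints of $T_{e_0}$ on this side, read from bottom to top, are joined in order to those of $T_{e_1}$ and then to those of $T_{e_2}$.

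We now draw the tangles in the plane, starting at a leaf of $\mathcal T$ and proceeding along the tree. Each rectangle may be translated and rescaled by positive factors in the two coordinates. We keep the following condition: every vertical side that has not yet been joined has a neighbourhood meeting nothing already drawn except its own rectangle.

Since $\mathcal T$ is a tree, exactly one of the three rectangles at a saddle has been drawn when we reach that saddle. We work in the neighbourhood of its unjoined side. There are two cases.
\begin{itemize}
\item The rectangle of $e_0$ has been drawn. Place small disjoint copies of the rectangles of $e_1$ and $e_2$ just beyond this side, the second above the first.
\item The rectangle of $e_1$ or $e_2$ has been drawn. Place a small copy of the other one just above or just below it, as their order requires, ending at the same value of $x$. Then place a small copy of the rectangle of $e_0$ just beyond both.
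\end{itemize}
In each case the corresponding endpoints occur in the same vertical order. We can therefore join them by disjoint arcs on which $x$ is monotone, and the condition on the unjoined sides continues to hold. The connecting arcs add no crossings and no turning points, so the final diagram is the required front.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:key}. The front given by Lemma~\ref{lem:assemble} has the same Gauss diagram as $D_1$, hence the same writhe and, by Theorem~\ref{th:kup}, the same link type. It also has the same number of turning points. By Lemma~\ref{lem:clear}, its link type and its Thurston--Bennequin number are those of $(D,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:front}]
Let $F$ be a virtual front representing $L$. By Proposition~\ref{pr:sub}, it has a spherical subdiagram $F'$ that represents $L$ and has the same writhe. The turning points of $F'$ are those of $F$, so $F'$ is a virtual front with the same $\tb$.

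Let $D$ be the realization of $F'$ on $S^2$. Pull the coordinate $x$ back to a neighbourhood of $D$ by the immersion of Remark~\ref{rem:band}, and call the resulting function $f$. The immersion preserves the orientation, so $(D,f)$ is a front with the same Thurston--Bennequin number as $F'$. Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{rema}
The replacement in Lemma~\ref{lem:clear} is modelled on the cyclic permutation of a rectangular diagram, which is known to preserve the Legendrian type~\cite{OST}. Trees of level surfaces were used in a similar way by Scharlemann and Schultens~\cite{SS} in their study of width. Theorem~\ref{th:front} makes no claim about rotation numbers, or about Legendrian isotopy of the fronts that it produces.
\end{rema}

\begin{corollary}\label{cor:arc}
We have $\alpha_v(L)=\alpha(L)$.
\end{corollary}

\begin{proof}
Let $G$ be a virtual rectangular diagram of $L$ of size $n$. Then $G^*$ represents $L^*$. By~\eqref{eq:grid}, Theorem~\ref{th:front} and part 2 of Theorem~\ref{th:dp},
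$$
n=-\tb(G,v-u)-\tb(G^*,u+v)\ \ge\ -\mtb(L)-\mtb(L^*)=\alpha(L).
$$
The opposite inequality $\alpha_v(L)\le\alpha(L)$ holds by definition.
\end{proof}

The same construction applies to thin position. Let the coordinate $x$ be a Morse function with distinct critical values on a virtual diagram. Choose one generic vertical line between each two consecutive critical values. The \emph{width} of the diagram is the total number of its intersection points with these lines. The minimum over classical diagrams of $L$ is Gabai's width of $L$~\cite{G}.

\begin{prop}
The minimum of the width over the virtual diagrams of $L$ equals the width of $L$.
\end{prop}

\begin{proof}
The width of a diagram depends only on the order of its maxima and minima. Pass to a spherical subdiagram representing $L$, and construct $D$, $f$, $\mathcal T$ and the arcs $\gamma_e$ as above. This does not use condition 2 of Definition~\ref{def:front}.

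In Lemma~\ref{lem:clear}, replace $a$ by an arc that passes over all the horizontal arcs and on which $x$ is monotone. The link type is again preserved, and no turning points appear. The new diagram lies in a disc $R\subset S^2$ formed by slightly narrowed copies of the rectangles of Lemma~\ref{lem:assemble}, joined according to $\mathcal T$.

Embed $\mathcal T$ in $\R^3$ so that the first coordinate restricts to $f$, and widen it to a narrow ribbon whose cross-sections are the level arcs of $R$. This gives an embedding of $R$ on which $x=f$. Resolve the crossings in a thin collar of $R$, moving points only within the planes $x=\mathrm{const}$. All embeddings of an oriented disc in $\R^3$ are isotopic, so the resulting link is $L$. It has the same maxima and minima, in the same order, as the original virtual diagram. A generic projection that preserves $x$ gives a classical diagram of the same width.
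\end{proof}

Our results also give lower bounds for knots that are not classical. Recall Nikonov's projection $\Pi$ from~\cite{N}. Take a diagram of a virtual knot $K$ on a surface of minimal genus, and lift it to the covering defined by the cyclic subgroup generated by the class of the knot. The result is a diagram of a classical knot $\Pi(K)$, which depends only on $K$.

\begin{corollary}
Every virtual knot $K$ satisfies
$$
b_v(K)\ge b(\Pi(K)),\qquad \alpha_v(K)\ge\alpha(\Pi(K)).
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:sub} and the definition of $\Pi$, every virtual diagram of $K$ has a subdiagram representing $\Pi(K)$. Passing to a subdiagram preserves the number of strands of a closed virtual braid and the size of a virtual rectangular diagram. Apply Corollaries~\ref{cor:braid} and~\ref{cor:arc} to $\Pi(K)$.
\end{proof}

\begin{rema}
Corollary~\ref{cor:braid} fails for welded knots, where the crossings along an overpass may be reordered freely~\cite{Kam}. Take a classical knot diagram with $k$ overpasses and $k$ underpasses, and assign a strand to each of them. Going through the underpasses one after another, insert their crossings in order, using virtual crossings to bring the relevant strands together. Finish with a virtual permutation that joins the strands in the order in which the knot visits them.

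The closure of this braid has the Gauss diagram of the original knot, except for the order of the crossings along the overpasses. Hence every two-bridge knot is welded equivalent to a closed virtual braid with four strands, although the braid index of two-bridge knots is unbounded~\cite{Mur}.
\end{rema}

\end{document}
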